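\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Hac}{\mathcal H_{\rm ac}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\slim}{s-lim}

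\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rema}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Ballistic transport of interacting particles]{Ballistic Transport and Scattering of Interacting Particles in One-Dimensional Ergodic Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study particles on $\Z$ that move in a common ergodic potential and interact through a short-range pair potential of any sign and size. For two particles and an arbitrary bounded ergodic potential, we prove that the wave operators exist almost surely on the tensor square of the absolutely continuous subspace. If the one-particle spectrum is purely absolutely continuous, then the scattering operator is unitary, every state with finite collision time is asymptotically free, and every nonzero finitely supported state moves ballistically. For analytic one-frequency potentials, with any irrational frequency and any phase, we construct the wave operators for any number of particles. In both settings, absolutely continuous spectrum and ballistic transport survive the interaction.
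\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $T$ be an invertible ergodic transformation of a standard probability space $(\Theta,\PP)$, let $V:\Theta\to\R$ be bounded and measurable, and let
$$(L_\theta u)_n=-(u_{n+1}+u_{n-1})+V(T^n\theta)u_n,\qquad n\in\Z .$$
A system of $N\ge2$ interacting particles in this potential obeys the equation
\begin{equation}\label{eq}
i\frac{d}{dt}\Psi(t)=H\Psi(t),\qquad H=H_0+\cU,\qquad H_0=\sum_{j=1}^N L_\theta^{(j)},\qquad \cU=\sum_{i<j}U(x_i-x_j)
\end{equation}
in $\ell^2(\Z^N)$, where $L^{(j)}_\theta$ acts on the variable $x_j$. We assume only that $U:\Z\to\R$ is \emph{short-range}, that is, $|U(r)|\le C(1+|r|)^{-1-\epsilon_0}$ for some $C,\epsilon_0>0$. The spreading of a solution is measured by the diffusion norms and the non-averaged transport exponents
$$\lan\Psi\ran_p:=\Big(\sum_{x\in\Z^N}(|x|^p+1)|\Psi_x|^2\Big)^{\frac12},\qquad
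\beta^-_\Psi(p):=\liminf_{t\to\infty}\frac{2\log\lan\Psi(t)\ran_p}{p\log t},\qquad p>0,$$
and $\beta^+_\Psi(p)$, which is defined with $\limsup$. The motion is \emph{ballistic} if $\lan\Psi(t)\ran_p^2$ is of order $t^p$.

For one particle, much is known about the link between absolutely continuous (a.c.) spectrum and ballistic motion. The Guarneri--Combes--Last theorem \cite{Last} gives the link after averaging in time. The average was removed for periodic potentials in \cite{DLY} and for small quasi-periodic ones in \cite{Zhao}. Zhang and Zhao \cite{ZZ} proved $\beta^\pm=1$ for analytic one-frequency operators with purely a.c.\ spectrum. Asymptotic velocities of quasi-periodic operators were obtained in \cite{Ka,GK}. Recently Chen and Li \cite{CL} proved the non-averaged ballistic lower bound for a.c.\ states of arbitrary bounded potentials.

These results describe independent particles, and through the Jordan--Wigner transformation they describe the XY spin chain. It is natural to ask whether the metallic behaviour persists when the particles interact. On the insulating side, the stability of localization for finitely many particles is the subject of \cite{AW,CS,BK}. On the metallic side, the usual approach separates the total quasi-momentum, as in the two-magnon scattering theory of Graf and Schenker \cite{GS}, and so requires periodicity. Results on potentials concentrated near a subspace \cite{JL,BM} use the free dynamics away from that subspace. In an aperiodic medium neither tool is available. Moreover, the interaction can change the nature of the spectrum: numerical work of Shepelyansky \cite{Sh} indicates that it creates localized pairs in the a.c.\ regime of the almost Mathieu operator. We know of no earlier construction of scattering states for \eqref{eq} with an aperiodic ergodic potential.

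Let $\Hac$ be the a.c.\ subspace of $L_\theta$ and $P_{\rm ac}$ the projection onto it. The wave operators are
$$W_\pm:=\slim_{t\to\pm\infty}e^{itH}e^{-itH_0}P_{\rm ac}^{\otimes N}.$$
For $N=2$, let $\Pi_R$ be the indicator of $\{|x_1-x_2|\le R\}$. We denote by $\cS_\pm(H)$ the closure of the space of states with \emph{finite collision time} in the future or in the past, namely
$$\Big\{\Psi\in\ell^2(\Z^2):\ \int_0^\infty\|\Pi_1e^{\mp itH}\Psi\|^2\,dt<\infty\Big\}.$$

\begin{thm}\label{thm1}
Let $N=2$, let $(L_\theta)$ be any ergodic family as above, and let $U$ be short-range.
\begin{itemize}
\item[1)] For a.e.\ $\theta$, the wave operators $W_\pm$ exist.
\end{itemize}
If $L_\theta$ has purely a.c.\ spectrum for a.e.\ $\theta$, then the following also hold for a.e.\ $\theta$.
\begin{itemize}
\item[2)] $\Ran W_+=\Ran W_-=\cS_+(H)=\cS_-(H)$. In particular, the scattering operator $W_+^*W_-$ is unitary.
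\item[3)] Every finitely supported $\Psi\ne0$ satisfies $W_+^*\Psi\neq0$. For each $p>0$ there are $c,C>0$ such that
$$c\,t^p\le\lan e^{-itH}\Psi\ran_p^2\le C\,t^p,\qquad t\ge1 .$$
In particular, $\beta_\Psi^+(p)=\beta_\Psi^-(p)=1$.
\end{itemize}
\end{thm}

By the \emph{one-frequency case} we mean $\Theta=\T=\R/\Z$, $T\theta=\theta+\alpha$ with $\alpha\in\R\setminus\mathbb Q$, and $V\in C^\omega(\T,\R)$. Here the number of particles can be arbitrary.

\begin{thm}\label{thm2}
In the one-frequency case, $W_\pm$ exist for every $N\geq2$, every short-range $U$ and every $\theta\in\T$. If $U$ is replaced by $\lambda U$, then $W_\pm\to P_{\rm ac}^{\otimes N}$ strongly as $\lambda\to0$.
\end{thm}

Let $k$ be the integrated density of states. The velocity operator $Q$ on $\Hac$ acts as $1/(\pi k'(E))$ on right-moving waves of energy $E$, and as $-1/(\pi k'(E))$ on left-moving ones (see Subsection \ref{sec:F}). It has no eigenvalues. We write $Q_j$ for its action on the $j^{\rm th}$ particle.

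\begin{cor}\label{cor}
The following hold for a.e.\ $\theta$ in the setting of Theorem \ref{thm1}, 1), and for every $\theta$ in that of Theorem \ref{thm2}. The a.c.\ spectrum of $H$ contains the $N$-fold sum $\sigma_{\rm ac}(L_\theta)+\dots+\sigma_{\rm ac}(L_\theta)$. For every solution of \eqref{eq} and every continuous $g\ge0$ on $\R^N$, with $\psi=W_+^*\Psi(0)$,
\begin{equation}\label{law}
\liminf_{t\to\infty}\sum_x g(x/t)\,|\Psi_x(t)|^2\ \ge\ \lan\psi,g(Q_1,\dots,Q_N)\psi\ran .
\end{equation}
If $\Psi(0)\in\Ran W_+$ and $g$ is bounded, the limit exists and equality holds.
\end{cor}

Thus, whenever $\psi\neq0$, there is a positive probability that all the particles leave at distinct nonzero velocities. In the one-frequency case this applies to any given state with $P_{\rm ac}^{\otimes N}\Psi(0)\ne0$, once the interaction is weak enough.

\begin{rema}
No arithmetic, regularity or smallness condition enters Theorem \ref{thm1}. All three parts apply, for instance, to $V(\theta)=2\lambda_0\cos2\pi\theta$ with $|\lambda_0|<1$ and any irrational $\alpha$, by \cite{AD}. If $U$ is even, $W_\pm$ commute with permutations, so the results hold for bosons and for fermions. The fermionic sector with a nearest-neighbour $U$ is the $N$-magnon sector of the XXZ chain in the field $V(T^n\theta)$.
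\end{rema}

\begin{rema}
Part 2) says that two incoming particles are never captured, and that every nonzero state orthogonal to the scattering states has infinite collision time in both time directions. We do not prove that $|x_1-x_2|$ stays bounded in such states. For $N\ge3$ we do not prove completeness, and existence for general ergodic potentials remains open.
\end{rema}

\noindent{\bf Idea of Proof.}
For $N=2$, the operators $H$ and $H_0$ are covariant under diagonal translations, and $\cU$ has finite trace per unit length of the diagonal. This replaces the conservation of quasi-momentum. It lets us use the Kato--Rosenblum theorem for semifinite von Neumann algebras of Li, Shen, Shi and Wang \cite{LSSW}. That theorem applies only to the subspace generated by \emph{covariant} Kato-smooth operators, which in general can be much smaller than the a.c.\ subspace. Our main task is to show that it contains $\Hac\otimes\Hac$. This amounts to a Bessel inequality for products of two generalized eigenfunctions on a shell $E_1+E_2=E$. There are two obstacles.
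\begin{itemize}
\item The eigenfunctions are only measurable in the energy, on a set that may be nowhere dense, so we cannot integrate by parts. We continue them analytically and evaluate them along a Brownian path. If the moduli of the products decreased along the diagonal, their ratios would form a positive semidefinite martingale, and the inequality would follow.
\item For particles that move in the same direction, the moduli decrease only on average. The faster particle can be the slower one on arbitrarily long stretches. We restore monotonicity by merging sites at the moment their order is about to change, and we show that a positive proportion of sites is never merged.
\end{itemize}
Part 3) comes from a dimension count. A flux identity shows that the non-scattering states fill a vanishing fraction of a wide strip around the diagonal, whereas finitely supported ones would generate a positive fraction. For Theorem \ref{thm2} we use the work of Avila, Fayad and Krikorian \cite{AFK} to find wave packets with power-law tails, and then Cook's method.

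\section{Preliminaries and notations}

\subsection{The $m$-functions}
For $z=x+iy$ in the upper half-plane $\C_+$, let $u^\pm(\theta,z)$ be the solution of $L_\theta u=zu$ that is $\ell^2$ at $\pm\infty$ and has $u_0^\pm=1$. The functions $m^\pm:=u^\pm_{\pm1}$ map $\C_+$ analytically to itself. Boundary values are always non-tangential. We write $u=u^+$ and $m=m^+$, so that $u_{n+1}/u_n=m(T^n\theta,z)$. Define
$$d(\theta,z):=\frac1{2y}\log\Big(1+\frac{y}{\Im m(T\theta,z)}\Big),\qquad g_0(\theta,z):=-\frac12\log\Im m(\theta,z).$$
Green's identity gives $|u_n|^2\Im m(T^n\theta,z)=y\sum_{j>n}|u_j|^2$. It follows that
\begin{gather}
y\sum_{j>n}|u_j|^2=\Im m(\theta,z)\exp\Big(-2y\sum_{j=0}^{n-1}d(T^j\theta,z)\Big),\qquad n\geq0,\label{tail}\\
\log|m|=-y\,d+g_0\circ T-g_0. \label{logm}
\end{gather}
Let $\EE$ denote the mean over $\theta$. The Lyapunov exponent is $\gamma(z)=-\EE\log|m|$, so $\EE\,d(\cdot,z)=\gamma(z)/y$. For $z$ in a bounded set we have $\Im m\ge cy$, hence $1/\Im m(T\theta,z)\le Cd(\theta,z)$. The relation $m(T\theta,z)=V(T\theta)-z-1/m(\theta,z)$ gives $\Im m(\theta,z)\,\Im m(T\theta,z)\le1$. Therefore
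\begin{equation}\label{gbound}
\EE\,|g_0(\cdot,z)|\le C\big(1+\EE\,d(\cdot,z)\big).
\end{equation}

\subsection{Kotani theory}
Let $\cZ:=\{E\in\R:\gamma(E)=0\}$. We call $\theta$ \emph{typical} if $\cZ$ is an essential support of the a.c.\ spectrum of $L_\theta$ and, for a.e.\ $E\in\cZ$, we have $\Im m(\theta,E)>0$ and $u^-(\theta,E)=\overline{u^+(\theta,E)}$.

\begin{thm}[\cite{Si,Ko}; see also \cite{Da}]\label{kotani}
Almost every $\theta$ is typical. For a.e.\ $E\in\cZ$,
$$0<\pi k'(E)=\EE\,\frac1{2\Im m(\cdot,E)}<\infty .$$
\end{thm}

In the one-frequency case every $\theta$ is typical \cite{Ko,LS,Re}. On $\cZ$ we set
$$v(E):=\frac1{\pi k'(E)},\qquad d(\theta,E):=\frac1{2\Im m(T\theta,E)} .$$
Then $\EE\,d(\cdot,E)=1/v(E)$, and \eqref{logm} and \eqref{gbound} remain true with $y=0$. Define the boxes
$$R(E,y):=\{z:\ |\Re z-E|\le10y,\ \ y/2\le\Im z\le2y\}.$$

\begin{lemma}\label{L1}
For a.e.\ $E\in\cZ$,
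$$\lim_{y\downarrow0}\ \EE\sup_{z\in R(E,y)}|d(\cdot,z)-d(\cdot,E)|=0 .$$
Every level set of $v$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
Let $F(z)=\int(E'-z)^{-1}dk(E')$. The Thouless formula gives $\partial_y\gamma=\Im F$ and $\partial_x\gamma=-\Re F$, and $\gamma(E+iy)\downarrow0$ for $E\in\cZ$. So $\EE\,d(\cdot,E+iy)\to\pi k'(E)=\EE\,d(\cdot,E)$ for a.e.\ $E\in\cZ$. By Scheff\'e's lemma, $d(\cdot,E+iy)\to d(\cdot,E)$ in $L^1(\Theta)$. The supremum in the statement tends to $0$ almost surely, and by Harnack's inequality it is at most $Cd(\cdot,E+iy)+d(\cdot,E)$. This proves the first claim.

That claim gives $\gamma(E+y+iy)-\gamma(E+iy)=o(y)$, so $\Re F(E)=0$. Thus $F=i/v$ a.e.\ on $\cZ$. A non-constant Herglotz function cannot have constant boundary values on a set of positive measure.
\end{proof}

\subsection{Spectral transformation and velocity}\label{sec:F}
For typical $\theta$ and a.e.\ $E\in\cZ$, put
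$$e_n:=\frac{u_n}{\sqrt{2\Im m}},\qquad p_n:=\frac{u_n}{|u_n|},\qquad e^+:=e,\qquad e^-:=\bar e .$$
The solution $e$ carries unit flux, $2\Im(\bar e_ne_{n+1})=1$, and
\begin{equation}\label{cov}
|e_{n+1}(\theta)|^2=d(T^n\theta,E),\qquad e_{j}(T^n\theta)=\overline{p_n(\theta)}\,e_{j+n}(\theta),\qquad p_{n+j}(\theta)=p_n(\theta)\,p_j(T^n\theta).
\end{equation}
The Green function at $E+i0$ is $ie_n\bar e_j$ for $n\ge j$, and $e^+,e^-$ are linearly independent. By Stone's formula,
$$\cF(f^+,f^-)_n:=\frac1{\sqrt{2\pi}}\int_{\cZ}\big(f^+e_n^++f^-e_n^-\big)\,dE$$
is a unitary map from $L^2(\cZ)\oplus L^2(\cZ)$ onto $\Hac$ that carries multiplication by $E$ to $L_\theta$. The velocity operator is defined by $Q\cF(f^+,f^-):=\cF(vf^+,-vf^-)$. Taking the mean of $1\le|e_0|^2+|e_1|^2$ gives $v\le2$. By Lemma \ref{L1}, $Q$ has no eigenvalues.

\subsection{Notations and symmetries}\label{sec:sym}
We write $\phi^{[n]}:=\sum_{j=0}^{n-1}\phi\circ T^j$ for Birkhoff sums, $|S|$ for Lebesgue measure, and $\|x\|$ for the distance from $x\in\R$ to $\Z$. The position operator on $\ell^2(\Z)$ is $X$, and on $\Z^2$ we put $r=x_1-x_2$. The symbol $\lesssim$ hides a constant independent of the running variables.

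Two symmetries will be used. The reflection $n\mapsto-n$ replaces $T$ by $T^{-1}$ and exchanges $e^+$ and $e^-$. It reduces statements about left-moving waves to statements about right-moving ones. Complex conjugation commutes with $L_\theta$, $H_0$ and $H$, and changes $Q$ to $-Q$. It reduces $t\to-\infty$ to $t\to+\infty$.

\section{One-particle wave packets}

In this section $\theta$ is typical and $0<\delta<\frac1{10}$.

\begin{definition}
Let $c>0$. A compact set $K\subset\cZ$ is \emph{$(c,\delta)$-regular} at $\theta$ if there are $C,y_0>0$ such that the following hold for all $E\in K$, all $n\ge0$, and all $z$ with $0<\Im z\le2y_0$ and $|\Re z-E|\le\delta\Im z$:
\begin{itemize}
\item[(R1)] $|m^\pm(\theta,z)|\le C$;
\item[(R2)] some solution of $L_\theta e=Ee$ has $2\Im(\bar e_0e_1)=1$ and $\sum_{j=0}^n|e_j|^2\le(1+\delta)n/c+C$;
\item[(R3)] $d^{[n]}(\theta,z)\ge(1-\delta)n/c-C$.
\end{itemize}
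A \emph{$\delta$-cover} is a countable family of such sets, each with its own $c$ and with $|c/v-1|\le\delta$ a.e.\ on it, that covers $\cZ$ up to a null set.
\end{definition}

To a regular set we attach the right-moving packet
$$\psi^K_n(t):=\int_Ku_n(\theta,E)\,e^{-itE}\,dE,\qquad\text{that is,}\qquad \psi^K(t)=e^{-itL_\theta}\cF\big(\sqrt{4\pi\Im m}\;1_K,\,0\big).$$

\begin{prop}\label{packet}
If $K$ is $(c,\delta)$-regular, there is $b>0$ such that for large $t$
$$\sum_{|n-ct|>5\delta ct}|\psi_n^K(t)|^2\lesssim\int_{\R\setminus K}e^{-bt\dist(x,K)}\,dx .$$
\end{prop}

\begin{proof}
Let $D=\{x+iy:\dist(x,K)<\delta y<\delta y_0\}$ and $\Gamma=\partial D\setminus K$.

We first bound the solutions, in the spirit of \cite{ALS}. Let $z\in\Gamma$, let $E\in K$ be nearest to $\Re z$, and let $e$ be given by (R2). Write a solution of $L_\theta\phi=z\phi$ as $(\phi_n,\phi_{n+1})=a_n(e_n,e_{n+1})+a'_n(\bar e_n,\bar e_{n+1})$. Then
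$$(a_n,a'_n)=(a_{n-1},a'_{n-1})+i(z-E)(a_{n-1}e_n+a'_{n-1}\bar e_n)\,(\bar e_n,-e_n).$$
This step is the identity plus a nilpotent matrix of norm $2\nu$, where $\nu=|z-E||e_n|^2$. Its norm is $\nu+\sqrt{1+\nu^2}\le e^\nu$. Since $|z-E|\le(1+\delta)y$, conditions (R1) and (R2) give the first bound below. The second follows from \eqref{tail}, (R1) and (R3). For $n\geq1$,
\begin{equation}\label{ub}
\sum_{j=0}^n|u_j^\pm(z)|^2\lesssim n\,e^{2(1+\delta)^2ny/c},\qquad \sum_{j\ge n}|u^+_j(z)|^2\lesssim y^{-1}e^{-2(1-\delta)ny/c}.
\end{equation}

Write $\psi=\psi^K$. The mass $\sum_{j>n}|\psi_j(t)|^2$ has derivative $2\Im(\bar\psi_n\psi_{n+1})$. By Plancherel's theorem and the unit flux of $e^+$, the integral of this derivative over $\R$ is $\|\psi\|^2$. So the mass goes from $0$ at $t=-\infty$ to $\|\psi\|^2$ at $t=+\infty$, and
$$\sum_{j>n}|\psi_j(t)|^2\le\int_{-\infty}^t\big(|\psi_n|^2+|\psi_{n+1}|^2\big)\,ds,\qquad \sum_{j\le n}|\psi_j(t)|^2\le\int_t^{\infty}\big(|\psi_n|^2+|\psi_{n+1}|^2\big)\,ds .$$
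For fixed $n$, the functions $u_n^\pm$ are bounded in the cones of (R1), and $u^-=\overline{u^+}$ a.e.\ on $K$. Cauchy's theorem on $D+i\eps$, with $\eps\downarrow0$, gives
$$\psi_n(s)=-\int_\Gamma u_n^+(z)e^{-isz}\,dz,\qquad \overline{\psi_n(s)}=-\int_\Gamma u_n^-(z)e^{isz}\,dz .$$
Arc length on $\Gamma$ is a Carleson measure. The dual form of Carleson's embedding theorem \cite{Ga} reads $\int_0^\infty|\int_\Gamma h(z)e^{isz}dz|^2ds\lesssim\int_\Gamma|h|^2|dz|$. Hence
\begin{align*}
\sum_{j>n}|\psi_j(t)|^2&\lesssim\int_\Gamma e^{2ty}\big(|u_n^+|^2+|u_{n+1}^+|^2\big)\,|dz|,\\
\sum_{j\le n}|\psi_j(t)|^2&\lesssim\int_\Gamma e^{-2ty}\big(|u_n^-|^2+|u_{n+1}^-|^2\big)\,|dz| .
\end{align*}
Average the first line over $n/(ct)\in[1+4\delta,1+5\delta]$. Use the first bound of \eqref{ub} where $ty\le1$, and the second where $ty>1$. Average the second line over $n/(ct)\in[1-5\delta,1-4\delta]$ and use the first bound of \eqref{ub}. We have $(1-\delta)(1+4\delta)\ge1+2\delta$ and $(1+\delta)^2(1-4\delta)\le1-2\delta$. So both averages are $\lesssim\int_\Gamma e^{-4\delta ty}|dz|$, which gives the claim.
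\end{proof}

\begin{lemma}\label{cover}
For a.e.\ $\theta$ there is a $\delta$-cover for every rational $\delta\in(0,\frac1{10})$.
\end{lemma}

\begin{proof}
Take a rational $c$ very close to $v(E)$. For a.e.\ $(\theta,E)\in\Theta\times\cZ$, the three conditions hold at $E$ with some rational $C$ and $y_0$. Indeed, (R1) follows from the existence of boundary values, and (R2) from \eqref{cov} and Birkhoff's theorem. For (R3), apply Birkhoff's theorem to the infimum of $d(\theta,z)$ over the cone of height $2y_0$; this infimum increases to $d(\theta,E)$ as $y_0\downarrow0$. Now sort the energies according to $(c,C,y_0)$ and exhaust each class by compact sets.
\end{proof}

\begin{prop}\label{velocity}
Suppose that $\delta$-covers exist at $\theta$ for arbitrarily small $\delta$, both for $L_\theta$ and for its reflection. Then for every bounded continuous $g$ on $\R^N$,
$$\slim_{t\to\pm\infty}e^{itH_0}g(x/t)e^{-itH_0}=g(Q_1,\dots,Q_N)\qquad\text{on }\Hac^{\otimes N}.$$
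The same holds for bounded Borel $g$ whose discontinuities form a null set for the joint spectral measure of $Q_1,\dots,Q_N$.
\end{prop}

\begin{proof}
Let $N=1$ and $\psi=\cF(f,0)$, with $f$ supported in $\{a\le v\le a'\}$. Compact subsets of regular sets are regular. So $\psi$ is a limit of linear combinations of packets $\psi^K(0)$ with $K\subset\{a\le v\le a'\}$. By Proposition \ref{packet} and dominated convergence, the mass of $e^{-itL_\theta}\psi$ outside $[(1-7\delta)at,(1+7\delta)a't]$ tends to zero, for arbitrarily small $\delta$.

A general $f$ is, up to a small error, a finite sum of such pieces with short disjoint intervals $[a,a']$. These pieces end up in disjoint regions, on each of which $g(X/t)$ is nearly constant. This proves the claim for $\cF(f,0)$ as $t\to+\infty$. The symmetries of Subsection \ref{sec:sym} complete the case $N=1$. For general $N$ the claim follows for product functions $g$, and then for the other $g$ by the usual approximation argument for strong resolvent convergence.
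\end{proof}

\section{Covariant scattering theory for two particles}

In this section $N=2$.

\subsection{Smooth operators}
Let $(S\Psi)_x=\Psi_{x+(1,1)}$. Let $\cN$ be the von Neumann algebra of essentially bounded measurable families $(A_\theta)$ of operators on $\ell^2(\Z^2)$ with $A_{T\theta}=SA_\theta S^*$. It contains $H$, $H_0$ and $\Pi_R$. It carries the faithful normal semifinite trace
$$\tau(A):=\EE\sum_{r\in\Z}\lan\delta_{(r,0)},A\delta_{(r,0)}\ran,\qquad \|A\|_2:=\tau(A^*A)^{\frac12}.$$
Note that $\tau(\Pi_R)=2R+1$ and $\tau(|\cU|)=\sum_r|U(r)|<\infty$.

We call $G\in\cN$ \emph{$H$-smooth} if $\|G\|_2<\infty$ and, for some constant $M$,
$$\int_\R e^{-itH}GG^*e^{itH}\,dt\le M .$$
The trace property then gives Rosenblum's inequality
\begin{equation}\label{ros}
\int_\R\|Ae^{-itH}G\|_2^2\,dt\le M\|A\|_2^2,\qquad A\in\cN .
\end{equation}
Let $P(H)\in\cN$ be the supremum of the range projections of all $H$-smooth operators. It commutes with $H$. By separability, countably many smooth operators suffice to generate it. We define $P(H_0)$ in the same way.

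\begin{prop}\label{KR}
For a.e.\ $\theta$, the operators $e^{itH}e^{-itH_0}$ converge strongly on $\Ran P(H_0)$ as $t\to\pm\infty$, and both limits map $\Ran P(H_0)$ unitarily onto $\Ran P(H)$. Moreover, $\Ran P(H)=\cS_+(H)=\cS_-(H)$.
\end{prop}

The first assertion is an almost sure version of the theorem of \cite{LSSW}. We prove the proposition in the Appendix. The rest of this section proves the following result, which is the main step of the paper.

\begin{prop}\label{main}
For a.e.\ $\theta$, we have $\Hac\otimes\Hac\subset\Ran P(H_0)$.
\end{prop}

\subsection{A Bessel inequality on the energy shell}

\begin{lemma}\label{bessel}
Let $E\in\R$ and $\sigma=\pm1$. Let $\Sigma\subset\cZ\cap(E-\cZ)$ be a set of positive measure on which $1/v(x)\ne\sigma/v(E-x)$. Put $\kappa_n(\theta,x):=p_n(\theta,x)\,p_n(\theta,E-x)^\sigma$. Then there is a nonzero $w\in L^2(\Theta\times\Sigma)$ such that, for a.e.\ $\theta$ and all finitely supported sequences $(c_n)$,
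$$\int_\Sigma\Big|\sum_nc_n\,w(T^n\theta,x)\,\kappa_n(\theta,x)\Big|^2dx\le\sum_n|c_n|^2 .$$
\end{lemma}

We use three standard facts on planar Brownian motion $z_s$ (see \cite{Du}). An analytic function of $z_s$ is a local martingale whose real and imaginary parts have the same quadratic variation. A continuous local martingale converges exactly when its quadratic variation stays finite. A Herglotz function of $z_s$ converges to its boundary value when $z_s$ reaches $\R$.

\begin{proof}
For $z=x+iy\in\C_+$, let $z^\sharp:=E-\bar z\in\C_+$, and define
$$\varphi(\theta,z):=m(\theta,z)\,\overline{m(\theta,z^\sharp)}^{\,-\sigma}.$$
This function is analytic and zero-free in $z$, and its argument is bounded. On $\Sigma$ we have $\varphi/|\varphi|=\kappa_1$. After shrinking $\Sigma$, we may assume that $1/v(x)-\sigma/v(E-x)$ has a fixed sign. We treat the positive sign. For the negative sign, use $1/\varphi$ and take complex conjugates at the end.

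\smallskip
\emph{Step 1: the domain.} Let $\eps>0$ be a small absolute constant, to be fixed in Step 3. For an integer $l\geq1$, put
$$\xi(\theta,z):=\tfrac1l\big(d^{[l]}(\theta,z)-\sigma\, d^{[l]}(\theta,z^\sharp)\big).$$
By Lemma \ref{L1} and the mean ergodic theorem, for a.e.\ $x\in\Sigma$ there are $l$ and positive rationals $a,\rho_0,C_0$ such that, for $0<y\le\rho_0$,
\begin{equation}\label{close}
\EE\sup_{z\in R(x,y)}|\xi(\cdot,z)-a|\le\eps a,\qquad \sup_{z\in R(x,y)}\EE\big(d(\cdot,z)+d(\cdot,z^\sharp)\big)\le C_0 .
\end{equation}
Choose a compact set $K_0\subset\Sigma$ of positive measure on which $l,a,\rho_0,C_0$ are the same. Take a density point $x_0\in K_0$ and $\rho\le\rho_0$ such that $I=[x_0-\rho,x_0+\rho]$ satisfies $|I\setminus K_0|\le\eps\rho$. Let $K=K_0\cap I$. For $K'\subset K$, let
$$D(K'):=\{z:\ 0<\Im z<\rho,\ \ |\Re z-x|<4\Im z\text{ for some }x\in K'\}.$$
The domain $D:=D(K)$ is simply connected, $\overline D\cap\R=K$, and $\partial D$ has length $\lesssim\rho$.

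Let $s_*$ be the exit time of $z_s$ from $D$, and let $z_*=z_{s_*}$. We write $\bP_z$ and $\bE_z$ for the motion started at $z$. On $K$, the law of $z_*$ is dominated by the Poisson measure.

\smallskip
\emph{Step 2: a change of gauge.} A function differs from its Birkhoff average by a coboundary. So \eqref{logm} gives
$$\log|\varphi|=-y\,\xi+g\circ T-g$$
on $\overline D\setminus\R$, and a.e.\ on $K$, where $y\xi=0$. Here $g$ is $g_0(\cdot,z)-\sigma g_0(\cdot,z^\sharp)$ plus $y$ times a fixed finite linear combination of translates of $d(\cdot,z)$ and $d(\cdot,z^\sharp)$. By \eqref{gbound} and \eqref{close}, $\EE|g(\cdot,z)|$ is bounded on $\overline D$. Hence, for a.e.\ $\theta$, the functions
$$h(\theta,z):=\bE_z\,g(\theta,z_*),\qquad \eta(\theta,z):=\bE_z\big[\Im z_*\cdot\xi(\theta,z_*)\big]$$
are well defined and harmonic in $D$. Since $\arg\varphi$ is bounded, $\log|\varphi(\theta,z_s)|$ is an $L^2$-bounded martingale. Thus $\log|\varphi|=-\eta+h\circ T-h$ in $D$.

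Let $O(\theta,\cdot)$ be analytic in $D$ with $\log|O|=h$, normalized to be positive at a fixed point of $D$. Define analytic functions $b_n(\theta,\cdot)$, $n\in\Z$, by
$$b_0=1,\qquad \frac{b_{n+1}(\theta,z)}{b_n(\theta,z)}=\varphi(T^n\theta,z)\,\frac{O(T^n\theta,z)}{O(T^{n+1}\theta,z)} .$$
Then
\begin{equation}\label{bn}
\log|b_{n+1}/b_n|=-\eta(T^n\theta,z).
\end{equation}
The martingale $h(\theta,z_s)$ converges as $s\uparrow s_*$. So $O(\theta,z_s)$ has a nonzero limit, whose phase we call $o(\theta)$; it depends on the path. On the event $\{z_*\in K\}$ we have $\eta(\theta,z_s)\to0$, and therefore
\begin{equation}\label{beta}
\beta_n(\theta):=\lim_{s\uparrow s_*}b_n(\theta,z_s)=\kappa_n(\theta,z_*)\,o(\theta)\,\overline{o(T^n\theta)} .
\end{equation}

\smallskip
\emph{Step 3: many sites keep their order.} All implicit constants in this step are absolute. By the Vitali covering lemma, $\partial D\setminus\R$ is covered by discs $B_j$ with centres $\zeta_j\in\partial D$ and radii $y_j/2$, where $y_j=\Im\zeta_j$, such that the concentric discs of radii $y_j/10$ are disjoint. Comparing with the length of $\partial D$ gives $\sum y_j\lesssim\rho$. Each $B_j$ lies in a box $R(x,y_j)$ with $x\in K$. So $F_j(\theta):=\sup_{B_j}|\xi(\theta,\cdot)-a|$ has mean at most $\eps a$.

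Comparison with the Green function $\log|(z-\bar\zeta_j)/(z-\zeta_j)|$ of $\C_+$ gives
$$\bP_z(z_*\in B_j)\lesssim\frac{y\,y_j}{|z-\bar\zeta_j|^2},\qquad y=\Im z .$$
If $x\in K$ and $z\in D(\{x\})$, then $|x-\zeta_j|\le6|z-\bar\zeta_j|$. Since $\bE_z\Im z_*=y$, we obtain for such $z$
\begin{equation}\label{marc}
|\eta(\theta,z)-ay|\le y\,\Phi(\theta,x),\qquad \Phi(\theta,x):=C\sum_j\frac{F_j(\theta)\,y_j^2}{|x-\zeta_j|^2},
\end{equation}
and this Marcinkiewicz-type sum satisfies $\EE\int_\R\Phi\,dx\lesssim\eps a\rho$.

Let $K_\theta$ be the set of $x\in K$ such that, for all $n\ge1$,
$$\sum_{j=0}^{n-1}\Phi(T^j\theta,x)\le\frac{an}2\qquad\text{and}\qquad\sum_{j=1}^{n}\Phi(T^{-j}\theta,x)\le\frac{an}2 .$$
The maximal ergodic theorem gives $\EE|I\setminus K_\theta|\lesssim\eps\rho$. By \eqref{bn} and \eqref{marc},
\begin{equation}\label{order}
\frac{\log|b_j(\theta,z)|-\log|b_n(\theta,z)|}{j-n}\le-\frac a2\Im z\qquad\text{for all }j\ne n\text{ and }z\in D(K_{T^n\theta}).
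\end{equation}

From now on the motion starts at $z_0=x_0+i\vartheta\rho$, where $0<\vartheta<1$. Let $\cG(\theta)$ be the event that it stays in $D(K_\theta)$ until it reaches $\R$. On this event $z_*\in K$. We estimate its probability as in \cite{BGS}. The motion reaches height $\rho$ before $\R$ with probability $\vartheta$. If it is at a point $z\notin D(K_\theta)$ with $0<\Im z<\rho$, then $K_\theta$ misses the interval $|x-\Re z|<4\Im z$. From such a point it lands outside $K_\theta$ with probability at least $\frac12$. Estimating the Poisson measure of $\R\setminus K_\theta$ at $z_0$, we get
$$1-\bP(\cG(\theta))\lesssim\vartheta+\frac{|I\setminus K_\theta|}{\vartheta\rho}.$$
Choose first $\vartheta$ and then $\eps$ small. Then the set
$$A:=\{\theta:\ \bP(\cG(\theta))\ge\tfrac34\}$$
has positive measure. For $\theta\in A$ we have $z_0\in D(K_\theta)$.

\smallskip
\emph{Step 4: coalescence.} Fix $\theta$ and $\ell\ge1$, and let $\Lambda=\{0\le n<\ell:T^n\theta\in A\}$. We construct continuous processes $X_n(s)$ for $n\in\Lambda$ and $s<s_*$. At each time $\Lambda$ is divided into blocks of consecutive elements. The value $X_n(s)$ is a unimodular constant times $b_{n'}(\theta,z_s)$, where $n'$ is the least element of the block of $n$.

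At $s=0$ the blocks are singletons and $X_n=b_n$. By \eqref{order}, the moduli are then strictly decreasing in $n$. Whenever the moduli of two neighbouring blocks become equal, we merge the blocks and change the constants so that every $X_n$ stays continuous. There are fewer than $\ell$ mergers, and $|X_n(s)|$ is always non-increasing in $n$. By \eqref{order}, on the event $\cG(T^n\theta)$ the site $n$ is never merged, so $X_n(s)=b_n(\theta,z_s)$ for all $s<s_*$.

Consider the Hermitian matrix
$$\mathsf K_{nj}(s):=X_n(s)\,\overline{X_j(s)}\,\min\big(|X_n(s)|^{-2},|X_j(s)|^{-2}\big),\qquad n,j\in\Lambda .$$
It is positive semidefinite, because $\min(\cdot,\cdot)$ is a positive semidefinite kernel on $(0,\infty)$. For $n\ge j$ we have $\mathsf K_{nj}=X_n/X_j$. This is bounded by $1$, and between mergers it is an analytic function of $z_s$. Hence $\mathsf K$ is a bounded martingale.

By \eqref{order}, $|\mathsf K_{nj}(0)|\le e^{-a\vartheta\rho|n-j|/2}$. So $\|\mathsf K(0)\|\le M$, with $M$ independent of $\ell$ and $\theta$. On $\{z_*\in K\}$ all the limits $X_n(s_*)$ are unimodular. Therefore
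$$\bE\Big[1_{\{z_*\in K\}}\Big|\sum_{n\in\Lambda}c_nX_n(s_*)\Big|^2\Big]\le\bE\sum_{n,j}c_n\bar c_j\,\mathsf K_{nj}(s_*)=\sum_{n,j}c_n\bar c_j\,\mathsf K_{nj}(0)\le M\sum|c_n|^2 .$$
Put $w_n^\ell(\theta):=1_{\{z_*\in K\}}X_n(s_*)\overline{\beta_n(\theta)}$ for $n\in\Lambda$, and $w_n^\ell(\theta):=0$ otherwise. Then $|w_n^\ell|\le1$, and $w_n^\ell=1$ on $\cG(T^n\theta)$ for $n\in\Lambda$. Thus
\begin{equation}\label{finite}
\bE\Big|\sum_{n=0}^{\ell-1}c_nw_n^\ell\beta_n\Big|^2\le M\sum_{n=0}^{\ell-1}|c_n|^2,\qquad \Re\bE\,w_n^\ell\ge\frac12\quad(n\in\Lambda).
\end{equation}

\smallskip
\emph{Step 5: averaging.} Let $w^\ell(\theta):=\ell^{-1}\sum_{j=0}^{\ell-1}w_j^\ell(T^{-j}\theta)$. Since $\beta_n(\theta)=\beta_i(\theta)\beta_{n-i}(T^i\theta)$,
$$\sum_nc_nw^\ell(T^n\theta)\beta_n(\theta)=\frac1\ell\sum_i\beta_i(\theta)\sum_{j=0}^{\ell-1}c_{i+j}\,w_j^\ell(T^i\theta)\,\beta_j(T^i\theta).$$
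For a fixed finitely supported $(c_n)$, only $\ell+O(1)$ values of $i$ contribute. By \eqref{finite}, the norm of the left side in $L^2(\bP)$ is at most $(1+O(1/\ell))\sqrt M\,\|c\|_{\ell^2}$.

Let $w^\infty$ be a weak limit point of $(w^\ell)$ in $L^2(\PP\otimes\bP)$. It is bounded by $1$, it vanishes unless $z_*\in K$, and $\Re\EE\,\bE\,w^\infty\ge\PP(A)/2>0$. Norm bounds pass to weak limits. Using \eqref{beta}, we find for a.e.\ $\theta$ that
$$\bE\Big|\sum_nc_n\,(w^\infty\bar o)(T^n\theta)\,\kappa_n(\theta,z_*)\Big|^2\le M\sum|c_n|^2,$$
first for rational $(c_n)$ and then for all finitely supported $(c_n)$.

Since $w^\infty\bar o\ne0$, there is a function $\chi$ of the path, with $|\chi|\le1$, such that $\tilde w(\theta,x):=\bE[\chi\,(w^\infty\bar o)(\theta)\mid z_*=x]$ is not zero almost everywhere. Let $\varpi(x)\,dx$ be the law of $z_*$ on $K$. By Jensen's inequality, $w:=1_K\,\tilde w\sqrt{\varpi/M}$ has the required property.
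\end{proof}

\subsection{Proof of Proposition \ref{main}}
Fix directions $\sigma_1,\sigma_2\in\{\pm1\}$, and now let $\kappa_n:=p_n(\theta,E_1)^{-\sigma_1}p_n(\theta,E_2)^{-\sigma_2}$. Let $\cB$ be the linear space of those $w\in L^2(\Theta\times\cZ^2)$ for which there is $M$ such that, for a.e.\ $(\theta,E)$ and all finitely supported $(c_n)$,
\begin{equation}\label{B}
\int\Big|\sum_nc_n\,w(T^n\theta,x,E-x)\,\kappa_n(\theta,x,E-x)\Big|^2dx\le M\sum|c_n|^2 .
\end{equation}

We claim that $\cB$ is dense. It is invariant under multiplication by $L^\infty(\Theta)$ and by $L^\infty(\cZ^2)$. So its closure is the $L^2$ space of a measurable subset of $\Theta\times\cZ^2$. It is also invariant under $w\mapsto\kappa_{\pm1}\cdot w\circ T^{\pm1}$. By ergodicity, that subset has the form $\Theta\times Z_0$.

Suppose that $\cZ^2\setminus Z_0$ has positive measure. By Lemma \ref{L1}, $v(E_1)\ne v(E_2)$ for a.e.\ $(E_1,E_2)$. Hence, for a set of $E$ of positive measure, Lemma \ref{bessel} or its complex conjugate applies to $\Sigma=\{x:(x,E-x)\in\cZ^2\setminus Z_0\}$. It gives a nonzero $w_E\in L^2(\Theta\times\Sigma)$ that satisfies \eqref{B} with $M=1$; in particular $\|w_E\|\le1$. These conditions define a Borel set of pairs $(E,w_E)$ in $\R\times L^2(\Theta\times\R)$. By the Jankov--von Neumann selection theorem, $w_E$ can be chosen measurably in $E$. This gives a nonzero element of $\cB$ supported outside $\Theta\times Z_0$, a contradiction.

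For $w\in\cB$, define $G$ by $G\delta_x=0$ for $x_1\ne x_2$ and
$$(G_\theta\,\delta_{(n,n)})_x:=\frac1{2\pi}\iint_{\cZ^2}w(T^n\theta,E_1,E_2)\,\kappa_n\;e^{\sigma_1}_{x_1}(\theta,E_1)\,e^{\sigma_2}_{x_2}(\theta,E_2)\,dE_1dE_2 .$$
The family $G$ is covariant by \eqref{cov}, and $\|G\|_2=\|w\|$. It is bounded, by \eqref{B} integrated over the bounded range of $E$. Let $\Psi\in\ell^2(\Z^2)$, and let $f$ be the $(\sigma_1,\sigma_2)$-component of $(\cF\otimes\cF)^*\Psi$. Plancherel's theorem in $t$ and the dual form of \eqref{B} give
$$\int_\R\|G^*e^{itH_0}\Psi\|^2dt=2\pi\int\sum_n\Big|\int\overline{w(T^n\theta,x,E-x)\,\kappa_n}\;f(x,E-x)\,dx\Big|^2dE\le2\pi M\|\Psi\|^2 .$$
So $G$ is $H_0$-smooth, and $G\delta_{(0,0)}\in\Ran P(H_0)$ almost surely. By the density of $\cB$, the vector defined by the above formula with $n=0$ lies almost surely in $\Ran P(H_0)$ for every $w\in L^2(\Theta\times\cZ^2)$. It remains to let $w$ run over a countable dense subset of $L^2(\cZ^2)$, for each of the four pairs of directions. \qed

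\section{Regular sets for one-frequency operators}

We call a compact set $K$ \emph{thin-edged} if $|\{x:0<\dist(x,K)<y\}|\lesssim y^{1/4}$ for $0<y\le1$.

\begin{prop}\label{qp}
In the one-frequency case, for every $\delta\in(0,\frac1{10})$ there is a family of thin-edged sets that is a $\delta$-cover at every $\theta\in\T$.
\end{prop}

Let $(q_n)$ be the continued fraction denominators of $\alpha$, let $\lambda_n=\max(q_n^{-1},q_{n+1}^{-1/3})$, and let
$$\cQ(\eps):=\{\varrho\in\R:\ \|2q_n\varrho\|\ge\eps\lambda_n\text{ for all }n\}.$$
Since $q_{n+2}\ge2q_n$, these sets cover almost every $\varrho$ as $\eps\downarrow0$. Consider the cocycle $(\alpha,A_E)$, where
$$A_E(\theta)=\begin{pmatrix}V(\theta+\alpha)-E&-1\\1&0\end{pmatrix}.$$
Under the M\"obius action, $A_E(\theta)\cdot m(\theta,E)=m(\theta+\alpha,E)$. The fibered rotation number is $\varrho(E)=k(E)/2$. Since $k'>0$ a.e.\ on $\cZ$, preimages of null sets under $\varrho$ meet $\cZ$ in null sets.

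\begin{thm}[Theorems 1.2 and 1.3 of \cite{AFK}]\label{afk}
For a.e.\ $E\in\cZ$, the cocycle $(\alpha,A_E)$ is conjugate to a cocycle of rotations by an analytic map $\T\to SL(2,\R)$.

Given $h,\eps>0$, there is $\eps_1>0$ with the following property. Let $(\alpha,A)$ be an analytic $SL(2,\R)$ cocycle that is $\eps_1$-close to a constant rotation on $|\Im\theta|<h$ and has rotation number in $\cQ(\eps)$. Then it is conjugate to a cocycle of rotations by an analytic $B$ with $\sup_\T\|B-{\rm id}\|<\eps$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{qp}]
Let $\eps=1/j$ with $j\geq1$ an integer. Let $E_0$ be such that $\varrho(E_0)\in\cQ(\eps)$ and $B_0(\cdot+\alpha)A_{E_0}B_0^{-1}$ is rotation-valued for some analytic $B_0$. We will find an open interval $J_1\ni E_0$ such that $K=\overline{J_1}\cap\varrho^{-1}(\cQ(\eps))$ has all the required properties. For each $j$, countably many such intervals cover all these $E_0$, so this suffices.

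Multiplying $B_0$ by a rotation-valued map, we may assume that it has degree zero. Solve the cohomological equation for a Fourier truncation of the rotation angle. This gives a further rotation-valued conjugacy that brings the cocycle arbitrarily close to a constant rotation, on a fixed strip. Let $0<\eps'<\eps/2$. By Theorem \ref{afk}, there is an open interval $J\ni E_0$, with $|J|\le\eps'$, such that $A_E$ is conjugate to rotations for all $E$ in
$$K':=J\cap\varrho^{-1}(\cQ(\eps')).$$
On $\T$, the conjugacy is $B_0$, followed by a rotation-valued map and by a map $\eps'$-close to the identity. So $K'\subset\cZ$, and $A_E$ has a continuous invariant section $\mu_E:\T\to\C_+$ with
$$|\mu_E-\mu_0|\lesssim\eps',\qquad\mu_0:=B_0^{-1}\cdot i .$$
Here and below the constants depend on $B_0$ but not on $\eps'$. Choose $J_1$ with $\overline{J_1}\subset J$.

\smallskip
\emph{The rotation number.} For $E\in K'$ and $E'\in J$,
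\begin{equation}\label{bilip}
|E'-E|\lesssim|\varrho(E')-\varrho(E)|\lesssim|E'-E| .
\end{equation}
Indeed, the second iterate of a Schr\"odinger cocycle turns every direction monotonically in the energy, at a rate bounded above and away from zero. This persists under a bounded conjugacy. In the coordinates in which $A_E$ is a rotation, its angular displacement does not depend on the direction. Averaging the displacement along an orbit of $A_{E'}$ gives \eqref{bilip}.

\smallskip
\emph{Geometry of $K$.} The complement of $\cQ(\eps)$ is the union over $n$ of the intervals of radius $\eps\lambda_n/(2q_n)$ centred at the points of $\frac1{2q_n}\Z$. Each component of $\{x\in J_1:0<\dist(x,K)<y\}$ has an endpoint in $K$. The monotone function $\varrho$ maps it into that complement, within distance $Cy$ of $\cQ(\eps)$. By \eqref{bilip}, the total length of these components is
$$\lesssim\sum_n\min(q_ny,\,q_n^{-1/3})\lesssim y^{1/4}.$$
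So $K$ is thin-edged.

Next let $\varrho_0\in\cQ(\eps)$. An interval of level $n$ in the complement of $\cQ(\eps')$ can meet $(\varrho_0-s,\varrho_0+s)$ only if $\lambda_n/q_n\le4s/\eps$, and at most $4q_ns+2$ of them do. The numbers $\lambda_n$ are summable, and $\lambda_n/q_n$ decreases geometrically. So these intervals have total length $\lesssim s\eps'/\eps$. Using \eqref{bilip} as before, we find $s_0>0$ such that
\begin{equation}\label{dense}
|(E-s,E+s)\setminus K'|\lesssim s\,\eps'/\eps,\qquad E\in K,\quad s\le s_0 .
\end{equation}

\smallskip
\emph{The $m$-functions.} We have $m(\theta,E)=\mu_E(\theta)$ for a.e.\ $(\theta,E)\in\T\times K'$. To see this, conjugate $A_E$ to the rotation by an angle $\phi(\theta)$ and pass to the disc model. Then $\mu_E$ becomes $0$, and $m(\cdot,E)$ becomes a measurable solution of $f(\theta+\alpha)=e^{-2i\phi(\theta)}f(\theta)$. If $f\ne0$, then $|f|$ is constant, and $e^{2i\phi^{[q_n]}}\to1$ in measure. Since $\phi$ is analytic, $\phi^{[q_n]}-q_n\int\phi\to0$ uniformly. So $\|2q_n\varrho(E)\|\to0$, which happens only for a null set of $E$.

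For a.e.\ $\theta$, the analytic function $(m(\theta,z)-\mu_0(\theta))/(m(\theta,z)-\overline{\mu_0(\theta)})$ is therefore $O(\eps')$ a.e.\ on $K'$, and it is bounded by $1$. By \eqref{dense} and the Poisson formula, for $y_0$ small enough,
$$|m(\theta,z)-\mu_0(\theta)|\lesssim\eps'/\eps\qquad\text{whenever }\dist(\Re z,K)\le\Im z\le2y_0,$$
provided that $\eps'/\eps$ is small. By continuity this holds for all $\theta$. The same argument applies to $m^-$, whose boundary values are $V(\theta)-E-\overline{m(\theta,E)}$. This proves (R1).

For $E\in K$, let $e$ be the unit flux solution with $e_1/e_0=\mu_E(\theta)$. Both $|e_{n+1}|^2$ and $d(T^n\theta,z)$ are within $O(\eps'/\eps+y_0)$ of $d_0(T^n\theta)$, where $d_0:=1/(2\Im\mu_0\circ T)$ is continuous. Put $1/c=\int d_0$. Then $|1/v-1/c|\lesssim\eps'$ a.e.\ on $K$. For $\eps'$ and $y_0$ small, unique ergodicity gives (R2) and (R3) at every $\theta$.
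\end{proof}

\section{Scattering and growth of the diffusion norm}

\subsection{Ballistic upper bound}\label{sec:upper}
If $\Psi$ is supported in $\{|x|\le \ell\}$, then $H^j\Psi$ is supported in $\{|x|\le \ell+j\}$. So the norm of $e^{-itH}\Psi$ on $\{|x|>\ell+j\}$ is at most $\|\Psi\|\sum_{i>j}(t\|H\|)^i/i!$. This is $\lesssim2^{-j}$ when $j\ge6t\|H\|$. Hence $\lan e^{-itH}\Psi\ran_p^2\lesssim t^p$ for $t\ge1$.

\subsection{Wave operators}
Parts 1) and 2) of Theorem \ref{thm1} follow at once from Propositions \ref{KR} and \ref{main}. In the purely a.c.\ case, Proposition \ref{main} says that $P(H_0)=1$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\psi(t)$ be a tensor product of $N$ packets. We take the $j^{\rm th}$ factor to be attached to a thin-edged $(c_j,\delta)$-regular set, either for $L_\theta$ (put $\sigma_j=1$) or for its reflection (put $\sigma_j=-1$). We require the intervals $I_j=\sigma_jc_j[1-5\delta,1+5\delta]$ to be pairwise disjoint.

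The vectors $\psi(0)$ of this form span a dense subspace of $\Hac^{\otimes N}$. Indeed, fix the signs. For a.e.\ $(E_1,\dots,E_N)\in\cZ^N$ the speeds $v(E_j)$ are distinct, by Lemma \ref{L1}. Apply Proposition \ref{qp} with all small rational $\delta$. It follows that $\cZ^N$ is covered, up to a null set, by countably many products $K_1\times\dots\times K_N$ with disjoint $I_j$. The intersection of $K_j$ with a closed interval is again regular and thin-edged. The corresponding products of packets span a dense subspace of $L^2(K_1\times\dots\times K_N)$.

By Proposition \ref{packet}, the part of $\psi(t)$ outside $tI_1\times\dots\times tI_N$ has norm $\lesssim t^{-1/8}$. Choose $\chi_j\in C_c^\infty(\R)$ with disjoint supports and with $\chi_j=1$ near $I_j$. Let $\chi(t)$ be multiplication by $\prod_j\chi_j(x_j/t)$. Then $(1-\chi(t))\psi(t)\to0$, and
$$\frac d{dt}\,e^{itH}\chi(t)\psi(t)=e^{itH}\big(\chi'(t)+i[H_0,\chi(t)]+i\,\cU\chi(t)\big)\psi(t).$$
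The operator $\chi'+i[H_0,\chi]$ has norm $O(1/t)$. For large $t$ it annihilates vectors supported in $tI_1\times\dots\times tI_N$. Also $\|\cU\chi(t)\|\lesssim t^{-1-\epsilon_0}$. So the derivative is $O(t^{-9/8}+t^{-1-\epsilon_0})$, which is integrable. Thus $W_+$ exists, and so does $W_-$ by complex conjugation.

For the interaction $\lambda U$ these bounds are uniform in $|\lambda|\le1$. So the limits $t\to\infty$ and $\lambda\to0$ can be exchanged, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The restriction of $H$ to $\Ran W_+$ is unitarily equivalent to the restriction of $H_0$ to $\Hac^{\otimes N}$. This gives the statement on the spectrum.

Proposition \ref{velocity} applies, by Lemma \ref{cover} or Proposition \ref{qp}. For bounded $g$, it shows that $g_t:=e^{itH}g(x/t)e^{-itH}$ satisfies $g_tW_+\psi\to W_+g(Q_1,\dots,Q_N)\psi$. Write $\Psi(0)=W_+\psi+\Psi'$ with $\Psi'\perp\Ran W_+$. In $\lan\Psi(0),g_t\Psi(0)\ran$ the cross terms tend to zero, and $\lan\Psi',g_t\Psi'\ran\ge0$. This proves both claims for bounded $g$. For unbounded $g$, truncate and use monotone convergence.
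\end{proof}

\subsection{Ballistic lower bound for finitely supported states}
We now take $N=2$ and assume that the spectrum is purely a.c. Let $P^\perp=1-P(H)$. This is the projection onto the orthogonal complement of $\Ran W_+=\Ran W_-$.

\begin{lemma}\label{density}
We have $\tau(P^\perp\Pi_R)=o(R)$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Since $P(H_0)=1$, there is an injective $H_0$-smooth operator $G\geq0$. One can take $G=(\sum_ia_iG^{(i)}G^{(i)*})^{1/2}$, with a generating sequence of smooth operators $G^{(i)}$ and small $a_i>0$. The operator $Y=\int_\R e^{-itH_0}G^2e^{itH_0}dt$ is bounded and injective, and it commutes with $H_0$. So $G_j:=(Y+1/j)^{-1/2}G$ is $H_0$-smooth, and
$$Y_j:=\int_\R e^{-itH_0}G_jG_j^*e^{itH_0}\,dt=Y(Y+1/j)^{-1}\uparrow1 .$$

The relative velocity $Q_{12}=Q_1-Q_2\in\cN$ has no eigenvalues. For $M>0$, put $f(s)=\sgn(s)\min(M,1/|s|)$. The current $\cJ:=i[H_0,1_{\{r>0\}}]$ satisfies $\tau(|\cJ|)<\infty$. Integrate the derivative of
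$$t\mapsto\tau\big(G_j^*\,e^{itH_0}1_{\{r>0\}}e^{-itH_0}f(Q_{12})\,G_j\big)$$
over $\R$, and use Proposition \ref{velocity} at $t=\pm\infty$. We obtain
$$\tau\big(G_j^*\,|f|(Q_{12})\,G_j\big)=\tau\big(\cJ f(Q_{12})Y_j\big)\longrightarrow\tau\big(\cJ f(Q_{12})\big)\qquad(j\to\infty).$$

The last trace can be computed. Two bonds lead from $(0,0)$ into $\{r>0\}$; they end at $(1,0)$ and $(0,-1)$. The flux of $e^{\sigma_1}(E_1)\otimes e^{\sigma_2}(E_2)$ through them is $\sigma_1|e_0(E_2)|^2-\sigma_2|e_0(E_1)|^2$. Its mean is $(\sigma_1v_1-\sigma_2v_2)/(v_1v_2)$, where $v_i=v(E_i)$. Hence
$$\tau\big(\cJ f(Q_{12})\big)=\sum_{\sigma_1,\sigma_2}\iint_{\cZ^2}\min\big(M|\sigma_1v_1-\sigma_2v_2|,1\big)\,\frac{dE_1\,dE_2}{4\pi^2v_1v_2}.$$
As $M\to\infty$ this tends to $1$, because $\int_\cZ dE/(\pi v)=\EE\|P_{\rm ac}\delta_0\|^2=1$. Given $\eps>0$, we can thus fix $M$ and $j$ so that $\tau(G_j^*|f|(Q_{12})G_j)\ge1-\eps$.

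Let $Y^R:=\int_{-MR}^{MR}e^{-itH_0}G_jG_j^*e^{itH_0}dt$, so that $0\le Y^R\le1$. By Proposition \ref{velocity} and dominated convergence, as $R\to\infty$,
$$\frac{\tau(Y^R\Pi_R)}R=\int_{-M}^M\|\Pi_Re^{-isRH_0}G_j\|_2^2\,ds\longrightarrow\int_{-M}^M\|1_{\{|sQ_{12}|\le1\}}G_j\|_2^2\,ds .$$
The limit equals $2\tau(G_j^*|f|(Q_{12})G_j)\geq 2-2\eps$. So
$$\|(1-Y^R)\Pi_R\|_2^2\le\tau\big((1-Y^R)\Pi_R\big)\le2\eps R+o(R).$$
On the other hand, $\|P^\perp e^{-itH_0}G_j\|_2\to\|P^\perp W_\pm G_j\|_2=0$ as $t\to\pm\infty$. So
$$\|P^\perp Y^R\|_2^2\le\tau(P^\perp Y^R)=o(R).$$
Finally, $\|P^\perp\Pi_R\|_2\le\|P^\perp Y^R\|_2+\|(1-Y^R)\Pi_R\|_2$, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}, 3)]
Suppose that, with positive probability, $\Ran P^\perp$ contains a nonzero finitely supported vector. Then there are $\ell$ and $r_*$ such that, with positive probability, it contains a vector supported in $[-\ell,\ell]^2$ on whose support the maximum of $r$ is $r_*$. By the ergodic theorem there is $c>0$ with the following property. For a.e.\ $\theta$ and all large $M$, there are at least $cM$ integers $n\in[0,M]$, more than $2\ell$ apart, for which $\Ran P^\perp$ contains a vector $\Psi^n$ of this kind translated by $(n,n)$.

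The vectors $H^j\Psi^n$, $0\le j<R$, lie in $\Ran P^\perp$. We claim that they are linearly independent. The part of $H$ that maps one layer $\{r={\rm const}\}$ to the next is $-(1+\text{shift})$, which is injective. In a vanishing linear combination, take the largest $j$ that occurs and restrict to the layer $r=r_*+j$. By injectivity, a nontrivial combination of the $\Psi^n$ vanishes on the layer $r=r_*$. This is impossible, since their supports are disjoint.

All these vectors are supported in $\{|r|\le R+2\ell,\ -R-\ell\le x_2\le M+R+\ell\}$. So the sum of the diagonal entries of $P^\perp$ over this region is at least $cMR$. Divide by $M$ and let $M\to\infty$. The ergodic theorem gives $\tau(P^\perp\Pi_{R+2\ell})\ge cR$ for every $R$, which contradicts Lemma \ref{density}.

Thus, almost surely, $\psi=W_+^*\Psi\ne0$ for every finitely supported $\Psi\ne0$. Apply \eqref{law} with $g(s)=|s|^p$. The right side is positive, because $Q_1$ is injective. This gives the lower bound, and the upper bound was proved in Subsection \ref{sec:upper}.
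\end{proof}

\appendix
\section{Proof of Proposition \ref{KR}}

\noindent{\bf Wave operators.} We follow Pearson's argument \cite{Pe}, as in \cite{LSSW}, and then pass to almost sure convergence. Let $W(t)=e^{itH}e^{-itH_0}$ and $A=|\cU|^{1/2}$, so that $\|A\|_2<\infty$. Let $G$ be $H_0$-smooth with constant $M$.

For $t>s$, the operator $\Delta=1-W(t)^*W(s)$ satisfies $\tau(|\Delta|)\le(t-s)\tau(|\cU|)$. By \eqref{ros}, the function $\phi(a):=\tau(G^*e^{iaH_0}\Delta e^{-iaH_0}G)$ is integrable on $\R$. We have
$$\|(W(t)-W(s))G\|_2^2=2\Re\phi(0),\qquad [H_0,\Delta]=e^{itH_0}\,[\,\cU,e^{-i(t-s)H}]\,e^{-isH_0}.$$
With $G(a):=e^{-iaH_0}G$, it follows that
$$|\phi'(a)|\le\|AG(t+a)\|_2\,\|Ae^{-i(t-s)H}G(s+a)\|_2+\|Ae^{i(t-s)H}G(t+a)\|_2\,\|AG(s+a)\|_2 .$$
Integrate over $a>0$, and use the Cauchy--Schwarz inequality and \eqref{ros}. This gives
$$|\phi(0)|\le2\sqrt M\,\|A\|_2\Big(\int_s^\infty\|AG(a)\|_2^2\,da\Big)^{\frac12}\longrightarrow0\qquad(s\to\infty).$$
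So $W(t)G$ converges in $\|\cdot\|_2$ to some $G'\in\cN$. For each $a$ we have $e^{-iaH}G'=\lim_tW(t)G(a)$. Hence, for each bounded interval $I$,
$$\int_Ie^{-iaH}G'G'^*e^{iaH}\,da=\lim_{t\to\infty}W(t)\Big(\int_IG(a)G(a)^*\,da\Big)W(t)^*\le M .$$
Thus $G'$ is $H$-smooth.

Fix $x\in\Z^2$. By \eqref{ros}, for a.e.\ $\theta$ both $\|Ae^{-itH_0}G\delta_x\|$ and $\|Ae^{-itH}G'\delta_x\|$ are square integrable in $t$. So $\lan G'\delta_x,W(t)G\delta_x\ran$ has an integrable derivative, and $\|W(t)G\delta_x-G'\delta_x\|^2$ converges almost surely. It tends to zero in mean, so the limit is zero.

Let $G$ run over a countable generating family. We conclude that, almost surely, $W(t)$ converges strongly on $\Ran P(H_0)$ to an isometry into $\Ran P(H)$. The same holds with $H$ and $H_0$ exchanged, and the two isometries are inverse to each other. The case $t\to-\infty$ is identical.

\medskip
\noindent{\bf Collision time.} Write $\Pi=\Pi_1$. By \eqref{ros} with $A=\Pi$, we have $\Ran P(H)\subset\cS_\pm(H)$ almost surely. We prove the converse for $\cS_+=\cS_+(H)$; the other sign is symmetric. The idea of describing scattering states by their sojourn times goes back to Sinha \cite{Sin}.

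The space $\cS_+$ is invariant under $e^{itH}$ for all $t\in\R$. It is the closure of the range of the decreasing strong limit of $(1+\int_0^te^{iaH}\Pi e^{-iaH}da)^{-1}$. So the projection $P_+$ onto it belongs to $\cN$.

The contraction semigroup $Z(t):=e^{t(iH-\Pi)}$ satisfies
\begin{equation}\label{diss}
2\int_0^\infty\|\Pi Z(t)\Psi\|^2dt\le\|\Psi\|^2,
\end{equation}
and so does its adjoint. The derivative of $Z(t)e^{-itH}$ is $-Z(t)\Pi e^{-itH}$. By duality, for $0\le s<t$,
$$\|Z(t)e^{-itH}\Psi-Z(s)e^{-isH}\Psi\|^2\le\frac12\int_s^t\|\Pi e^{-iaH}\Psi\|^2\,da .$$
Hence the contraction $B:=\slim_{t\to\infty}Z(t)e^{-itH}P_+\in\cN$ exists, and $Z(t)B=Be^{itH}$ for $t\geq0$. The same inequality with $s=0$ gives
\begin{equation}\label{near}
\lim_{a\to\infty}\|(B-1)e^{-iaH}\Psi\|=0,\qquad\Psi\in\cS_+ .
\end{equation}
Apply \eqref{diss} to $Be^{-iaH}\Psi$ and let $a\to\infty$. This gives $2\int_\R\|\Pi Be^{itH}\Psi\|^2dt\le\|\Psi\|^2$ for all $\Psi$. So $B^*\Pi$ is $H$-smooth.

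Let $\Psi\in\cS_+$ be orthogonal to $\Ran P(H)$. Then $\Pi Be^{itH}\Psi=0$ for all $t\in\R$. For each $a$, the vector $\Psi'=Be^{-iaH}\Psi$ thus satisfies $\Pi Z(t)\Psi'=0$ for all $t\ge0$. So $Z(t)\Psi'=e^{itH}\Psi'$, and all the vectors $H^j\Psi'$ vanish on $\{|r|\le1\}$. The hopping between neighbouring layers is $-(1+\text{shift})$, which is injective on $\ell^2(\Z)$. By induction on $|r|$, these vectors vanish on every layer. Hence $\Psi'=0$ for every $a$, and \eqref{near} gives $\Psi=0$. \qed

\end{document}
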